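\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\T{\mathbb T}

\begin{document}
\title[The $L^p$ criterion for Gaussian random series]
{A short proof of the Ayache--Tzvetkov $L^p$ criterion for Gaussian random series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(e_n)$ be an orthonormal basis of $L^2(Y,\mathcal M,\mu)$, let $(g_n)$ be
independent complex Gaussian variables and let $2\le p<\infty$. Ayache and
Tzvetkov proved that $\sum g_nc_ne_n$ is almost surely in $L^p$ for each
$c\in l^2$ if and only if $(e_n)$ is bounded in $L^p$. They deduced the
necessity of this condition from Fernique's theorem. We obtain it by fixing all
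the $g_n$ but one and applying the triangle inequality. No integrability
theorem, moment comparison or zero-one law is needed for this. We also give
elementary proofs of their divergence test and of their formula for the
critical exponent on the unit ball.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

It has been known since Paley and Zygmund that randomization improves the
integrability of Fourier series. If the Fourier coefficients of a function in
$L^2(\T^d)$ are multiplied by independent standard Gaussian variables, the
resulting function lies almost surely (a.s.) in $L^p(\T^d)$ for all finite $p$.
Ayache and Tzvetkov \cite{AT} determined, for each $p$, which orthonormal bases
share this property of the exponentials.

Throughout, $p\in[2,\infty)$, $(Y,\mathcal M,\mu)$ is a finite measure space,
and $(e_n)_{n\in\N^\star}$ is an orthonormal basis of
$L^2(Y)=L^2(Y,\mathcal M,\mu)$. We write $\|f\|_p\in[0,\infty]$ for the
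$L^p(Y)$ norm. The random variables $g_n$, defined on $(\Omega,\mathcal A,P)$,
are independent with density $\frac1{2\pi}e^{-|z|^2/2}$ on $\C$. For
$c\in l^2(\N^\star)$ put
\begin{equation}\label{series}
F_c(\omega)=\sum_{n\in\N^\star}g_n(\omega)c_ne_n .
\end{equation}
The series converges in $L^2(\Omega\times Y)$, and a.s.\ in $L^2(Y)$; see the
Appendix. The main theorem of \cite{AT} is the following.

\begin{theorem}[Ayache--Tzvetkov]\label{main}
These two conditions are equivalent:
\begin{itemize}
\item[(a)] for each $c\in l^2(\N^\star)$, one has $\|F_c\|_p<\infty$ a.s.;
\item[(b)] $\sup_n\|e_n\|_p<\infty$.
\end{itemize}
Moreover, if {\rm(b)} fails, then $\|F_c\|_p=\infty$ a.s.\ for some
$c\in l^1(\N^\star)$.
\end{theorem}

The difficulty is in the implication (a)$\Rightarrow$(b), because (a) comes
with no estimate. In \cite{AT}, $F_c$ is shown to be a Gaussian vector in
$L^2(Y)$, and Fernique's theorem \cite{F} turns a.s.\ finiteness into
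$\E\|F_c\|_p^p<\infty$. This moment is then expressed through the square
function
$$
\sigma_c=\Big(\sum_{n\in\N^\star}|c_n|^2|e_n|^2\Big)^{1/2}
$$
and bounded from below. Later treatments of such series also pass through
$\sigma_c$. They rely on results of Hoffmann-J\o rgensen and Maurey--Pisier
(see \cite{G} and \cite[Proposition~2.1]{IRT}) or on the Kahane--Khintchine
inequalities \cite[Proposition~A.1]{IL}.

The purpose of this note is to show that neither moments nor the square
function are needed for this implication. We derive Theorem~\ref{main} from
two inequalities, each proved in a few lines.

\begin{theorem}\label{upper}
With $m_p=\E|g_1|^p$, every $c\in l^2(\N^\star)$ satisfies
$$
\E\|F_c\|_p^p\le m_p\Big(\sum_{n\in\N^\star}\|c_ne_n\|_p^2\Big)^{p/2}.
$$
\end{theorem}

\begin{theorem}\label{lower}
Let $c\in l^2(\N^\star)$ and $M>0$. For every $n$ with $c_n\ne0$,
$$
P\big(\|F_c\|_p\le M\big)\le\frac{2M^2}{\|c_ne_n\|_p^2},
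$$
where the right-hand side is $0$ if $e_n\notin L^p(Y)$.
\end{theorem}

\noindent{\bf Remarks}
\begin{itemize}
\item[(a)] Theorem~\ref{upper} is the easy half. Its proof is the classical
computation used for \cite[Theorem~2]{AT}. We apply it to finite sums, so the
law of the limit need not be identified.
\item[(b)] The idea behind Theorem~\ref{lower} is old: adding an independent
summand cannot increase L\'evy's concentration function
\cite[Chapter~III]{P}. A related classical fact is that a measurable subspace
of full Gaussian measure contains the Cameron--Martin space
\cite[Section~2.4]{B}. Neither result is invoked below. Our contribution is
the observation that a one-variable estimate replaces the whole necessity
argument of \cite{AT} and still gives divergence with probability one.
\item[(c)] The proof of Theorem~\ref{lower} works for any Borel norm on
$L^2(Y)$ that is allowed to take the value $\infty$, for instance the
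$L^\infty$ norm. Once the series is defined, it uses only that the $g_n$ are
independent and have a bounded density.
\end{itemize}

Two further results of \cite{AT} concern an individual sequence $c$. We do not
use them for Theorem~\ref{main}, but they too can be proved without Fernique's
theorem. The first is the divergence test \cite[Theorem~3]{AT}:
\begin{equation}\label{test}
\sum_{n\in\N^\star}\|c_ne_n\|_p^p=\infty
\quad\Longrightarrow\quad \|F_c\|_p=\infty\ \text{ a.s.}
\end{equation}
For the second, let $d\ge2$, $Y=[0,1]$ and $d\mu=r^{d-1}dr$, and take for $e_n$
the normalized radial Dirichlet eigenfunctions of the Laplacian on the unit
ball of $\R^d$. We recall the classical facts about them that we need
\cite[Chapters~XV and XVIII]{W}. They are real and smooth on $[0,1]$, form an
orthonormal basis of $L^2(Y)$, and satisfy
\begin{equation}\label{ode}
-(r^{d-1}e_n')'=z_n^2\,r^{d-1}e_n,\qquad e_n(1)=0.
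\end{equation}
Here $z_n$ is the $n$th positive zero of the Bessel function $J_{(d-2)/2}$, and
$z_n\asymp n$. (The sign $\asymp$ means that each side is at most a constant
times the other.)

\begin{theorem}\label{ball}
In this setting, assume that $|c_n|\asymp1/n$. Then $\|F_c\|_p$ is a.s.\ finite
if $p(d-2)<2d$, and a.s.\ infinite otherwise.
\end{theorem}

The critical exponent $2d/(d-2)$ was found in \cite[Theorem~4]{AT}, and Grivaux
\cite{G} computed the exponent for general $c$. Divergence at the endpoint is
proved for $c_n=1/z_n$ in \cite{OTTW}, again with Fernique's theorem. The case
$d=2$, $p=4$ is the one required in \cite{AT} for the Gibbs measure of the
cubic Schr\"odinger equation on the disc.

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{upper}}
Let $S_N$ be the $N$th partial sum of \eqref{series}. For fixed $y\in Y$, the
variable $S_N(\cdot,y)$ is a finite sum of independent Gaussians, so it has the
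law of $(\sum_{n\le N}|c_ne_n(y)|^2)^{1/2}g_1$. By Tonelli's theorem and the
triangle inequality in $L^{p/2}(Y)$,
$$
\E\|S_N\|_p^p
=m_p\int_Y\Big(\sum_{n\le N}|c_ne_n|^2\Big)^{p/2}d\mu
\le m_p\Big(\sum_{n\le N}\|c_ne_n\|_p^2\Big)^{p/2}.
$$
A subsequence of $(S_N)$ tends to $F_c$ almost everywhere on $\Omega\times Y$,
and Fatou's lemma gives the result. \qed

\subsection{Proof of Theorem~\ref{lower}}
Write $F_c=g_nu+R$, where $u=c_ne_n$ and $R=\sum_{m\ne n}g_mc_me_m$ is
independent of $g_n$. Fix the value of $R$ and consider
$$
K=\{z\in\C:\ \|zu+R\|_p\le M\}.
$$
If $z,z'\in K$, the triangle inequality gives $\|(z-z')u\|_p\le2M$. Hence $K$
lies in a closed disc of radius $\rho=2M/\|u\|_p$, which is a single point if
$\|u\|_p=\infty$. The density of $g_n$ is at most $1/(2\pi)$, so
$$
P(g_n\in K)\le\frac{\pi\rho^2}{2\pi}=\frac{2M^2}{\|u\|_p^2}.
$$
Integrating with respect to the law of $R$ gives the result. \qed

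\subsection{Proof of Theorem~\ref{main}}
If (b) holds, Theorem~\ref{upper} gives $\E\|F_c\|_p^p<\infty$ for each
$c\in l^2(\N^\star)$, and (a) follows.

If (b) fails, choose for each $k\ge1$ an index $n_k$ with
$\|e_{n_k}\|_p\ge4^k$, repetitions being allowed. Set
$c_n=\sum_{k:\,n_k=n}2^{-k}$. Then $c\in l^1(\N^\star)\subset l^2(\N^\star)$
and $\|c_{n_k}e_{n_k}\|_p\ge2^k$. By Theorem~\ref{lower},
$$
P\big(\|F_c\|_p\le M\big)\le\inf_{k\ge1}\,2M^24^{-k}=0
\qquad\text{for all }M\in\N^\star.
$$
Thus $\|F_c\|_p=\infty$ a.s., and (a) fails. \qed

\section{Individual sequences and application to the unit ball}

\subsection{Proof of the divergence test}
The following criterion is well known; compare \cite{AT,IRT,IL}. We prove it by
the method of Jeulin's lemma \cite[Lemme~3.22]{J}, in the elementary form due
to Xue \cite[Lemma~2]{X}; see also \cite[Section~3]{MY}.

\begin{proposition}\label{square}
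If $\sigma_c\in L^p(Y)$, then $\|F_c\|_p<\infty$ a.s. Otherwise
$\|F_c\|_p=\infty$ a.s.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{square}]
Since $\int_Y\sigma_c^2\,d\mu=\sum|c_n|^2$, the function $\sigma_c$ is finite
almost everywhere. Passing to the limit along the subsequence used in the proof
of Theorem~\ref{upper}, we see that $F_c(\cdot,y)$ has the law of
$\sigma_c(y)g_1$ for almost every $y$. Hence
$\E\|F_c\|_p^p=m_p\|\sigma_c\|_p^p$, which proves the first assertion.

For the second, suppose that $A=\{\|F_c\|_p\le M\}$ has probability $a>0$ for
some finite $M$. The bound on the density gives $P(|g_1|^2<a)\le a/2$. So, for
almost every $y$, the inequality $|F_c(\cdot,y)|^2\ge a\,\sigma_c(y)^2$ holds on
a subset of $A$ of probability at least $a/2$. By Tonelli's theorem,
$$
M^p\ge\E\big(\mathbf 1_A\|F_c\|_p^p\big)
=\int_Y\E\big(\mathbf 1_A|F_c(\cdot,y)|^p\big)\,d\mu(y)
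\ge\tfrac12\,a^{1+p/2}\|\sigma_c\|_p^p .
$$
Therefore $\sigma_c\in L^p(Y)$.
\end{proof}

As $p\ge2$, we have $\sigma_c^p\ge\sum_n|c_ne_n|^p$ pointwise, and \eqref{test}
follows.

\subsection{Proof of Theorem~\ref{ball}}
In place of the Bessel function estimates of \cite{AT} we use an exact formula.
It is the diagonal of the classical expansion of the radial Green function,
which also appears in \cite{OTTW}.

\begin{lemma}\label{green}
For $0<r\le1$, put $\tau(r)=\int_r^1s^{1-d}ds$. Then
$$
\sum_{n\in\N^\star}\frac{e_n(r)^2}{z_n^2}=\tau(r).
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{green}]
By \eqref{ode} and an integration by parts, the functions $f_n=-e_n'/z_n$ are
orthonormal in $L^2(Y)$. To see that they are complete, let $h\in L^2(Y)$ and
$H(r)=\int_r^1h(s)\,ds$. The Cauchy--Schwarz inequality gives
$(\int_r^1|h|\,ds)^2\le\|h\|_2^2\,\tau(r)$, and $\int_Y\tau\,d\mu=1/(2d)$.
In particular $H\in L^2(Y)$. From \eqref{ode} we get
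$s^{d-1}f_n(s)=z_n\int_0^se_n\,d\mu$, so Fubini's theorem yields
$\langle h,f_n\rangle=z_n\langle H,e_n\rangle$. If these numbers all vanish,
then $H=0$, and hence $h=0$.

Now take $h(s)=s^{1-d}\mathbf 1_{[r,1]}(s)$. Then $\|h\|_2^2=\tau(r)$ and
$\langle h,f_n\rangle=e_n(r)/z_n$, so the lemma is Parseval's identity.
\end{proof}

If $|c_n|\asymp1/n\asymp1/z_n$, the lemma gives $\sigma_c^2\asymp\tau$. We have
$\tau(r)=\log(1/r)$ for $d=2$ and $\tau(r)=(r^{2-d}-1)/(d-2)$ for $d\ge3$. In
both cases $\int_0^1\tau^{p/2}r^{d-1}dr$ is finite exactly when $p(d-2)<2d$.
Theorem~\ref{ball} now follows from Proposition~\ref{square}. \qed

\section{Appendix}

We record the routine facts about convergence and measurability used above.

\medskip\noindent{\it Convergence.}
Orthonormality gives $\E\|S_{N'}-S_N\|_2^2=2\sum_{N<n\le N'}|c_n|^2$. So $(S_N)$
converges in $L^2(\Omega\times Y)$, and almost everywhere along a subsequence.
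As in \cite{AT}, $F_c$ denotes this limit. Since $\E\sum|g_nc_n|^2<\infty$, the
sequence $S_N(\omega)$ also converges in $L^2(Y)$ for almost every $\omega$.
The subsequence just mentioned identifies its limit with $F_c(\omega,\cdot)$.

\medskip\noindent{\it Measurability.}
The remainder $R$ in the proof of Theorem~\ref{lower} is an a.s.\ limit, in the
separable space $L^2(Y)$, of finite sums involving only $(g_m)_{m\ne n}$. It is
therefore a random element of $L^2(Y)$ independent of $g_n$. By Fatou's lemma,
$\{f:\|f\|_p\le M\}$ is closed in $L^2(Y)$. Hence
$\{(z,f):\|zu+f\|_p\le M\}$ is closed in $\C\times L^2(Y)$, and Fubini's
theorem applies to this set and the product law of $(g_n,R)$.

\begin{thebibliography}{99}
\bibitem{AT} A. Ayache and N. Tzvetkov, \emph{$L^p$ properties for Gaussian
random series}, Trans. Amer. Math. Soc. 360 (2008), 4425--4439;
arXiv:math/0610139.
\bibitem{B} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
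\bibitem{F} X. Fernique, \emph{Int\'egrabilit\'e des vecteurs gaussiens},
C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1698--1699.
\bibitem{G} S. Grivaux, \emph{Almost sure convergence of some random series},
C. R. Math. Acad. Sci. Paris 348 (2010), 155--159.
\bibitem{IL} R. Imekraz and M. Latocca, \emph{Almost sure uniform convergence of
random Hermite series}, arXiv:2506.03858.
\bibitem{IRT} R. Imekraz, D. Robert and L. Thomann, \emph{On random Hermite
series}, arXiv:1403.4913.
\bibitem{J} T. Jeulin, \emph{Semi-martingales et grossissement d'une
filtration}, Lecture Notes in Math. 833, Springer, 1980.
\bibitem{MY} A. Matsumoto and K. Yano, \emph{On a zero-one law for the norm
process of transient random walk}, arXiv:0907.2588.
\bibitem{OTTW} T. Oh, L. Tolomeo, N. Tzvetkov and Y. Wang, \emph{Radial $\Phi^4$
models in supercritical regimes}, arXiv:2610.31267.
\bibitem{P} V. V. Petrov, \emph{Sums of Independent Random Variables},
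Springer, 1975.
\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge Univ. Press, 1944.
\bibitem{X} X.-X. Xue, \emph{A zero-one law for integral functionals of the
Bessel process}, S\'eminaire de Probabilit\'es XXIV, Lecture Notes in Math.
1426, Springer, 1990, 137--153.
\end{thebibliography}
\end{document}
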